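\documentclass[pra,aps,amsmath,amssymb]{revtex4}
\newcommand{\hh}{{\mathcal{H}}}
\newcommand{\pen}{\openone}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bro}{\boldsymbol{\rho}}
\newcommand{\cla}{{\mathcal{A}}}
\newcommand{\clb}{{\mathcal{B}}}
\newcommand{\am}{{\mathsf{A}}}
\newcommand{\bmn}{{\mathsf{B}}}
\newcommand{\dm}{{\mathsf{D}}}
\newcommand{\gx}{{\mathsf{G}}}
\newcommand{\km}{{\mathsf{K}}}
\newcommand{\mm}{{\mathsf{M}}}
\newcommand{\tm}{{\mathsf{T}}}
\newcommand{\um}{{\mathsf{U}}}
\newcommand{\vm}{{\mathsf{V}}}
\newcommand{\wm}{{\mathsf{W}}}
\newcommand{\ax}{{\mathsf{X}}}
\newcommand{\ay}{{\mathsf{Y}}}
\newcommand{\vx}{{\mathsf{x}}}
\newcommand{\vf}{{\mathsf{f}}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\eu}{\mathrm{e}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{On sharp uncertainty relations for unravelings of the quantum
channel assigned to an equiangular tight frame}
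\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equiangular tight frame of $n$ vectors in dimension $d$ defines a
quantum channel and a matrix of Kirkwood--Dirac quasiprobabilities.
The known uncertainty relations for unravelings of this channel rest
on the Hilbert--Schmidt norm of the matrix. At fixed redundancy
$n/d$, their state-independent forms stay bounded as $d$ grows. We
show that the true Shannon entropy grows as $\ln d$. For $n\geq2d$, a
purity-dependent lower bound is derived that is asymptotically
attained by Singer frames. For R\'{e}nyi orders between $1$ and $2$,
the minimal entropy is estimated for every frame, and the estimate is
optimal up to a universal additive constant. For all orders
$\alpha\geq2$, the minimum is found exactly and is reached on the
frame vectors. The threshold $2$ cannot be lowered. We also find the
exact maximum of the spectral norm of the quasiprobability matrix at
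each purity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Equiangular tight frames (ETFs) are optimal packings of lines
\cite{strohmer}. In quantum theory they give rank-one measurements,
the largest of which are the symmetric informationally complete ones
(SIC-POVMs) \cite{renes}. Rastegin \cite{rast23} studied the channel
whose Kraus operators are proportional to the projectors on the
vectors of an ETF. He observed that the statistics of all its Kraus
representations, or unravelings, are governed by one matrix of
Kirkwood--Dirac quasiprobabilities \cite{kirkwood,dirac}. From the
Hilbert--Schmidt norm of this matrix he derived R\'{e}nyi and Tsallis
uncertainty relations valid for every unraveling.

The related entropic bounds for ETF measurements \cite{rast21}, their
refinement by information diagrams \cite{harr,rastid}, and their
extension to generalized frames \cite{rast24} also start from a sum
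of squared probabilities. For the frames treated here, this sum can
be as large as about $(d/n)^{2}$, where $n$ is the number of vectors
and $d$ is the dimension. No argument based on it alone can therefore
guarantee an entropy much above $2\ln(n/d)$. The recent relations of
\cite{thio} concern a different quantity, namely entropies of the
Kirkwood--Dirac distribution of two bases.

This paper goes beyond the second moment. We show that the minimal
Shannon entropy over all states and unravelings is
$(1-d/n)\ln d+O(1)$ for $n\leq2d$ with $n/d$ fixed. If $n/d$ stays
above $2$ by a fixed margin and $n=o(d^{3/2})$, it is at least
\begin{equation}
\ln\Bigl(1+\sqrt{(n-1)(n/d-1)}\,\Bigr)-o(1)\, , \nonumber
\end{equation}
and this value is attained by an infinite family of frames. Two kinds
of states compete for the minimum: the frame vectors, and states that
produce very few outcomes. For the measurement built of a regular
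simplex, a competition of this type was conjectured by Holevo and
Utkin \cite{holevo} and established by Zhang \cite{zhang}. We prove
that for R\'{e}nyi orders $\alpha\geq2$ the frame vectors win for
every ETF, and that for each $\alpha<2$ they can lose.

Section \ref{sec2} fixes the notation and recalls the earlier
relations. Two estimates used throughout are proved in Section
\ref{sec3}. Section \ref{sec4} deals with the spectral norm of the
quasiprobability matrix. The uncertainty relations are derived in
Section \ref{sec5}, and their sharpness is shown by examples in
Section \ref{sec6}. Section \ref{sec7} contains conclusions. Two
lemmas are placed in Appendices \ref{appa} and \ref{appb}.

\section{Preliminaries}\label{sec2}

Let $n>d\geq2$. Unit kets $|\phi_{1}\rangle,\ldots,|\phi_{n}\rangle$
of the $d$-dimensional space $\hh_{d}$ form an ETF if
$\sum_{j}|\phi_{j}\rangle\langle\phi_{j}|=S\pen_{d}$ and
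$|\langle\phi_{i}|\phi_{j}\rangle|^{2}=c$ for all $i\neq j$. We use
the parameters
\begin{equation}
S=\frac{n}{d}\, ,\qquad c=\frac{S-1}{n-1}<\frac{1}{d}\, ,\qquad
s=\sqrt{c}\, ,\qquad \eta=\frac{1-c}{S}=1-cd\, , \label{par}
\end{equation}
together with
\begin{equation}
N=\frac{S}{s}\, ,\qquad
N_{0}=1+\frac{S-1}{s}=1+\sqrt{(n-1)(S-1)}\leq N\, . \label{enn}
\end{equation}
The channel assigned to the frame is
\begin{equation}
\Psi(\bro)=\sum\nolimits_{j}\am_{j}\bro\am_{j}^{\dagger}\, ,\qquad
\am_{j}=S^{-1/2}\,|\phi_{j}\rangle\langle\phi_{j}|\, . \label{chan}
\end{equation}
An unraveling is any set $\clb=\{\bmn_{i}\}$ of Kraus operators of
$\Psi$, and $\cla=\{\am_{j}\}$ is the principal one. A density matrix
$\bro$ gives the probabilities
$p_{i}(\clb;\bro)=\tr(\bmn_{i}^{\dagger}\bmn_{i}\bro)$. We abbreviate
$p_{j}=p_{j}(\cla;\bro)\leq1/S$, $I=\sum_{j}p_{j}^{2}$ and
$P=\tr(\bro^{2})$. The R\'{e}nyi and Tsallis entropies are
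\begin{equation}
R_{\alpha}(\clb;\bro)=\frac{1}{1-\alpha}\,
\ln\sum\nolimits_{i}p_{i}(\clb;\bro)^{\alpha}\, ,\qquad
H_{\alpha}(\clb;\bro)=
\frac{\exp\bigl[(1-\alpha)R_{\alpha}(\clb;\bro)\bigr]-1}{1-\alpha}\, .
\label{ents}
\end{equation}
Both tend to the Shannon entropy $H_{1}=R_{1}$ as $\alpha\to1$, and
$R_{\alpha}$ does not increase with $\alpha$. Since $H_{\alpha}$ is
an increasing function of $R_{\alpha}$, every R\'{e}nyi bound below
is also a Tsallis bound.

Let $\wm$ be the $n\times d$ matrix with rows
$S^{-1/2}\langle\phi_{j}|$. It is an isometry, and
$\gx=S\wm\wm^{\dagger}$ is the Gram matrix of the frame. The matrix
$\mm=\wm\bro\wm^{\dagger}$ is a density matrix with diagonal entries
$p_{j}$ and $\|\mm\|_{2}^{2}=P$. The matrix $\km=\gx-\pen_{n}$ has
zero diagonal and off-diagonal entries of modulus $s$. From
$\gx^{2}=S\gx$ and $\gx\wm=S\wm$ we get
\begin{equation}
\km^{2}=(S-2)\km+(S-1)\pen_{n}\, ,\qquad
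\km\mm=\mm\km=(S-1)\mm\, . \label{kk}
\end{equation}
Our main object is the positive semi-definite matrix
$\Lambda=\Lambda(\bro)$ of unit trace with entries
\begin{equation}
\Lambda_{ij}=\tr(\am_{i}^{\dagger}\am_{j}\bro)=\gx_{ij}\mm_{ji}\, .
\label{lam}
\end{equation}
The numbers $\Lambda_{ij}/S$ are the Kirkwood--Dirac
quasiprobabilities of the frame measurement.

It was proved in \cite{rast21} and \cite{rast23}, respectively, that
\begin{equation}
SI\leq c+\eta P\, ,\qquad
\tr(\Lambda^{2})=(1-c)I+cP\leq J:=\eta c+(c+\eta^{2})P\, .
\label{sec}
\end{equation}
In this notation, Propositions 4 and 5 of \cite{rast23} state that
every unraveling obeys
\begin{align}
R_{\alpha}(\clb;\bro)&\geq
-\frac{\ln J+(\alpha-2)\ln\lambda_{0}}{\alpha-1}\, ,\qquad
\lambda_{0}=\frac{1+\sqrt{(n-1)(nJ-1)}}{n}
&&(\alpha\geq2)\, , \label{old1}\\
R_{\alpha}(\clb;\bro)&\geq-\ln J &&(0<\alpha\leq2)\, . \label{old2}
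\end{align}
Here $\lambda_{0}$ is the upper bound on $\|\Lambda\|_{\infty}$ found
in that paper. The uniform distribution on $\lceil1/J\rceil$ points
shows that knowledge of the second moment cannot raise (\ref{old2})
above $\ln\lceil1/J\rceil$.

\section{On the extremal unraveling}\label{sec3}

After padding with zero operators, any unraveling is a unitary
mixture of the $\am_{j}$. Its probabilities are thus the diagonal
entries of a matrix unitarily similar to $\Lambda\oplus0$. For the
extremal unraveling of \cite{rast11}, they are the eigenvalues
$\lambda_{k}$ of $\Lambda$. By Schur's theorem the diagonal is
majorized by the spectrum \cite{horn}, and all the R\'{e}nyi
entropies are Schur concave. Hence
\begin{equation}
E_{\alpha}(\bro):=\min_{\clb}R_{\alpha}(\clb;\bro)
=\frac{\ln\tr(\Lambda^{\alpha})}{1-\alpha}
\qquad(0<\alpha\leq\infty)\, , \label{ealp}
\end{equation}
with the usual limits at $\alpha=1,\infty$. This standard argument
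also covers the orders $1<\alpha<2$ left open in \cite{rast23}.

The best state-independent bound is
$E_{\alpha}^{\min}=\min_{\bro}E_{\alpha}(\bro)$. It is reached on a
pure state. Indeed, $\Lambda$ is linear in $\bro$, the functions
$\|\Lambda\|_{\alpha}$ with $\alpha>1$ are convex, and the von
Neumann entropy and $\tr(\Lambda^{\alpha})$ with $\alpha<1$ are
concave. For $\bro=|\psi\rangle\langle\psi|$, the matrix $\Lambda$ is
the Gram matrix of the kets $\am_{j}|\psi\rangle$, so it has the same
non-zero eigenvalues as $\Psi(\bro)$. A frame vector gives
$\Psi(|\phi_{1}\rangle\langle\phi_{1}|)
=\eta|\phi_{1}\rangle\langle\phi_{1}|+c\pen_{d}$. Therefore
\begin{equation}
E_{\alpha}^{\min}\leq F_{\alpha}:=
\frac{1}{1-\alpha}\,\ln\bigl[(c+\eta)^{\alpha}+(d-1)c^{\alpha}\bigr]\, .
\label{falp}
\end{equation}

The first of the next two estimates uses the rows of $\Lambda$ one at
a time, instead of summing them as in (\ref{sec}). The second extends
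the bounds of \cite{rast21} on sums of two and three probabilities.
If $p_{j}=0$, the $j$-th rows of $\mm$ and $\Lambda$ vanish, and such
indices are omitted from sums.

\begin{prop}\label{pr1}
Put $r_{j}=(\mm^{2})_{jj}/p_{j}$ and $t_{j}=(1-c)p_{j}+cr_{j}$, so
that $\sum_{j}p_{j}r_{j}=P$, and $r_{j}=1$ for a pure state. For each
concave function $\varphi$ on $(0,\infty)$ and each set $A$ of
outcomes,
\begin{align}
\sum\nolimits_{\lambda_{k}>0}\lambda_{k}\,\varphi(\lambda_{k})
&\leq\sum\nolimits_{j}p_{j}\,\varphi(t_{j})\, , \label{row}\\
S\sum\nolimits_{j\in A}p_{j}&\leq1+s\,|A|\sqrt{P}\, . \label{sub}
\end{align}
\end{prop}

{\bf Proof.} By (\ref{lam}), we have
$(\Lambda^{2})_{jj}=\sum_{i}|\gx_{ji}|^{2}|\mm_{ij}|^{2}
=(1-c)p_{j}^{2}+c(\mm^{2})_{jj}=p_{j}t_{j}$. Let $v_{jk}$ be the
$j$-th component of the $k$-th vector of an orthonormal eigenbasis of
$\Lambda$. For fixed $j$, the weights $\lambda_{k}|v_{jk}|^{2}/p_{j}$
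sum to one, and the mean of $\lambda_{k}$ with these weights is
$t_{j}$. Jensen's inequality gives
$\sum_{k}\lambda_{k}|v_{jk}|^{2}\varphi(\lambda_{k})
\leq p_{j}\varphi(t_{j})$. Summation over $j$ yields (\ref{row}).

The left-hand side of (\ref{sub}) is $\tr(\bro\ay)$ with
$\ay=\sum_{j\in A}|\phi_{j}\rangle\langle\phi_{j}|$. The non-zero
eigenvalues of $\ay$ are those of $\pen+\km_{A}$, where $\km_{A}$ is
the principal submatrix of $\km$ indexed by $A$. So the positive part
$(\ay-\pen_{d})_{+}$ has Hilbert--Schmidt norm at most
$\|\km_{A}\|_{2}\leq s|A|$. It remains to use
$\ay\leq\pen_{d}+(\ay-\pen_{d})_{+}$ and the Cauchy--Schwarz
inequality. $\blacksquare$

Let $w_{0}$ be the total probability of the outcomes with $p_{j}>u$,
where $u=3\sqrt{P}/N$. There are at most $w_{0}/u$ of them, so
(\ref{sub}) gives $Sw_{0}\leq1+Sw_{0}/3$. Thus,
\begin{equation}
w_{0}\leq\frac{3}{2S}\, . \label{w0}
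\end{equation}

\section{Spectral norm of the matrix of quasiprobabilities}\label{sec4}

To the purity $P\in[1/d,1]$ we assign the numbers
\begin{equation}
a=\frac{1+\sqrt{(d-1)(dP-1)}}{d}\, ,\qquad b=\frac{1-a}{d-1}\, .
\nonumber
\end{equation}
They satisfy $a\geq b\geq0$ and $a^{2}+(d-1)b^{2}=P$. The state
$\bro_{P}=b\pen_{d}+(a-b)|\phi_{1}\rangle\langle\phi_{1}|$ has purity
$P$.

\begin{prop}\label{pr2}
For every ETF, the maximum of $\|\Lambda(\bro)\|_{\infty}$ over the
states of purity $P$ is reached at $\bro_{P}$ and equals
\begin{equation}
\lambda_{*}=\frac{1}{2}\Bigl(c+\eta(a+b)+
\sqrt{[c+\eta(a+b)]^{2}-4\eta ab}\,\Bigr)\, . \label{lstar}
\end{equation}
\end{prop}

{\bf Proof.} The number $\lambda_{*}$ is the larger root of
$Q(\lambda)=\lambda^{2}-[c+\eta(a+b)]\lambda+\eta ab$. For $P>1/d$
one has $Q(\eta a)=\eta ac(db-1)<0$, and for $P=1/d$ the roots are
$1/d$ and $\eta/d$. In both cases $\lambda_{*}>\eta a$. Using
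$cd=1-\eta$ and $a+(d-1)b=1$, we also find
\begin{equation}
1-c\lambda\left(\frac{1}{\lambda-\eta a}+\frac{d-1}{\lambda-\eta b}\right)
=\frac{\eta\,Q(\lambda)}{(\lambda-\eta a)(\lambda-\eta b)}\, .
\label{secu}
\end{equation}
Apply Lemma \ref{lem1} to the eigenvalues of $\bro$ and the function
$x\mapsto(\lambda_{*}-\eta x)^{-1}$. It shows that
$\ay=\lambda_{*}\pen_{d}-\eta\bro$ is positive definite and, due to
(\ref{secu}), that $c\lambda_{*}\tr(\ay^{-1})\leq1$.

To a column $\vx\in\mathbb{C}^{n}$ assign the operator
$\ax=\sum_{j}x_{j}|\phi_{j}\rangle\langle\phi_{j}|$. Then
$S\,\vx^{\dagger}\Lambda\vx=\tr(\ax^{\dagger}\ax\bro)$ and
$\tr(\ax^{\dagger}\ax)=S\eta\,\vx^{\dagger}\vx+c\,|\tr\ax|^{2}$,
whence
\begin{equation}
S\eta\;\vx^{\dagger}(\lambda_{*}\pen_{n}-\Lambda)\vx
=\tr(\ax^{\dagger}\ax\ay)-c\lambda_{*}|\tr\ax|^{2}\, . \label{quad}
\end{equation}
The right-hand side is non-negative, because
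$|\tr\ax|^{2}\leq\tr(\ax^{\dagger}\ax\ay)\,\tr(\ay^{-1})$ by the
Cauchy--Schwarz inequality. Hence $\|\Lambda\|_{\infty}\leq\lambda_{*}$.

For $\bro=\bro_{P}$ we have $c\lambda_{*}\tr(\ay^{-1})=1$. Moreover,
$\ay^{-1}$ is then a combination of $\pen_{d}$ and
$|\phi_{1}\rangle\langle\phi_{1}|$, so it lies in the span of the
frame projectors. The choice $\ax=\ay^{-1}$ makes (\ref{quad})
vanish. $\blacksquare$

Being attained, $\lambda_{*}$ never exceeds $\lambda_{0}$. The gap
can be large. For a SIC-POVM and a pure state, $\lambda_{*}=2/(d+1)$,
whereas $\lambda_{0}\sim d^{-1/2}$.

\section{Entropic uncertainty relations}\label{sec5}

We begin with the range of orders covered by (\ref{old1}).

\begin{prop}\label{pr3}
Let $\alpha\in[2,\infty]$. For every ETF,
\begin{equation}
E_{\alpha}^{\min}=F_{\alpha}\, . \label{exact}
\end{equation}
Further, each unraveling $\clb$ and each state of purity $P$ obey
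\begin{equation}
R_{\alpha}(\clb;\bro)\geq
-\frac{\ln J+(\alpha-2)\ln\lambda_{*}}{\alpha-1}\, . \label{new1}
\end{equation}
For $\alpha=\infty$, this bound is attained at every purity.
\end{prop}

{\bf Proof.} For a pure state, $\Lambda$ has at most $d$ non-zero
eigenvalues. They sum to $1=(c+\eta)+(d-1)c$. By (\ref{sec}), their
squares sum to at most
$c+\eta c+\eta^{2}=(c+\eta)^{2}+(d-1)c^{2}$. Lemma \ref{lem1} with
the function $x\mapsto x^{\alpha}$ gives
$E_{\alpha}(\bro)\geq F_{\alpha}$, and (\ref{exact}) follows from
(\ref{falp}). The other claims follow from (\ref{ealp}), the
inequality
$\tr(\Lambda^{\alpha})\leq\|\Lambda\|_{\infty}^{\alpha-2}\tr(\Lambda^{2})$,
and Proposition \ref{pr2}. $\blacksquare$

We turn to the Shannon entropy. The idea is that the amplitudes of
the outcomes form an eigenvector of a contraction all of whose
entries are small. We then use complex interpolation, which underlies
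the Maassen--Uffink relation \cite{maassen}. Applying that relation
to an eigenvector goes back to Anantharaman and Nonnenmacher
\cite{anan}; see also \cite{berk}. To reach all unravelings, the
interpolation has to be performed with the weights $t_{j}$ of
Proposition \ref{pr1} in place of the probabilities.

\begin{prop}\label{pr4}
Let $n\geq2d$ and $\epsilon=cN_{0}\sqrt{P}$. For each state of purity
$P$ and each unraveling $\clb$,
\begin{align}
H_{1}(\cla;\bro)&\geq\ln\frac{N_{0}}{\sqrt{P}}\, , \label{sha}\\
H_{1}(\clb;\bro)&\geq\ln\frac{N_{0}}{\sqrt{P}}
-\ln\Bigl(1+\epsilon+2\sqrt{\epsilon+SI}\,\Bigr)\, . \label{shb}
\end{align}
Here $\epsilon\leq S\sqrt{P/d}$, and $SI$ may be replaced with
$c+\eta P$.
\end{prop}

{\bf Proof.} Put $\tm=(\km+s\pen_{n})/(sN_{0})$. All entries of $\tm$
have modulus $1/N_{0}$. Its eigenvalues are $1$ and $-\gamma$, where
$\gamma=(1-s)/(S-1+s)$ lies in $(0,1)$ due to $S\geq2$. Hence
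\begin{equation}
\|\tm\|_{\infty}=1\, ,\qquad
\tm^{2}=(1-\gamma)\tm+\gamma\pen_{n}\, ,\qquad
\tm\mm=\mm\tm=\mm\, . \label{tprop}
\end{equation}
Let $\dm_{z}$ be the diagonal matrix with entries $t_{j}^{z}$ for
$p_{j}>0$ and zeros otherwise. The entire function
$g(z)=\tr(\dm_{z}\tm\dm_{z}\mm)$ is real on the real axis and bounded
in the strip $0\leq\mathrm{Re}\,z\leq1/2$. By (\ref{tprop}),
\begin{equation}
g(0)=1\, ,\qquad g^{\prime}(0)=2\sum\nolimits_{j}p_{j}\ln t_{j}\, ,
\qquad |g(z)|\leq1\quad\text{for }\mathrm{Re}\,z=0\, . \nonumber
\end{equation}
Suppose that $|g(z)|\leq C$ for $\mathrm{Re}\,z=1/2$. Hadamard's
three-lines theorem gives $g(x)\leq C^{2x}$ on $[0,1/2]$, so
$g^{\prime}(0)\leq2\ln C$. Together with (\ref{row}) for
$\varphi=\ln$, this yields
\begin{equation}
E_{1}(\bro)\geq-\sum\nolimits_{j}p_{j}\ln t_{j}\geq-\ln C\, .
\label{three}
\end{equation}

We now find $C$. For $\mathrm{Re}\,z=1/2$, we have
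$|t_{j}^{z}|\leq\sqrt{p_{j}}+\sqrt{cr_{j}}$. So $\dm_{z}=\um+\vm$
with diagonal matrices such that $|\um_{jj}|^{2}\leq p_{j}$ and
$|\vm_{jj}|^{2}\leq cr_{j}$. Denote $y=\sqrt{P}/N_{0}$. The
Cauchy--Schwarz inequality gives
\begin{equation}
|\tr(\um\tm\um\mm)|\leq\frac{1}{N_{0}}\sum\nolimits_{i,j}
\sqrt{p_{i}p_{j}}\;|\mm_{ji}|\leq\frac{\|\mm\|_{2}}{N_{0}}=y\, ,
\label{uu}
\end{equation}
and the same bound holds for $\tr(\um^{\dagger}\tm\um\mm)$. Using the
formula for $\tm^{2}$, we then obtain
\begin{equation}
\bigl\|\tm\um\sqrt{\mm}\,\bigr\|_{2}^{2}
=\tr(\um^{\dagger}\tm^{2}\um\mm)\leq y+\gamma I\, ,\qquad
\bigl\|\vm\sqrt{\mm}\,\bigr\|_{2}^{2}
\leq c\sum\nolimits_{j}p_{j}r_{j}=cP\, . \nonumber
\end{equation}
These bounds remain true for $\um^{\dagger}$ and $\vm^{\dagger}$.
Therefore $|\tr(\vm\tm\vm\mm)|\leq cP$, and each of the two mixed
terms of $g(z)$ is at most $\sqrt{cP(y+\gamma I)}$ in modulus. Since
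$cP=\epsilon y$, we may take
\begin{equation}
C=y+cP+2\sqrt{cP(y+\gamma I)}
=y\Bigl(1+\epsilon+2\sqrt{\epsilon+c\gamma N_{0}^{2}I}\,\Bigr)\, .
\nonumber
\end{equation}
As $c\gamma N_{0}^{2}=(1-s)(S-1+s)\leq S$, the claim (\ref{shb})
follows from (\ref{three}). To get (\ref{sha}), repeat the argument
with $p_{j}$ in place of $t_{j}$. Then $\vm=0$ and $C=y$ by
(\ref{uu}). The last assertions follow from $cN_{0}\leq sS$ and
(\ref{sec}). $\blacksquare$

By monotonicity, (\ref{shb}) holds for all R\'{e}nyi orders
$\alpha\leq1$. Note that $N_{0}\geq S\sqrt{d}/2$ and
$J\geq P/(4S^{2})$ here. So for $dP\geq S^{2}$ the bound (\ref{shb})
exceeds (\ref{old2}) by at least $\frac{1}{2}\ln(dP/S^{2})$ minus an
absolute constant.

The next statement has no restriction on the redundancy and is
uniform in the order.

\begin{prop}\label{pr5}
For every ETF and all $\alpha\in[1,2]$,
\begin{equation}
E_{\alpha}^{\min}\geq\min\{F_{\alpha},\,\ln N\}-3.7\, . \label{unif}
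\end{equation}
\end{prop}

{\bf Proof.} By continuity in $\alpha$, it suffices to take
$\beta=\alpha-1\in(0,1]$ and a pure state. We use the notation of
Appendix \ref{appb}, in which $u=3/N$, $L=-\ln(Su)$ and
$x_{j}=\ln(p_{j}/u)$. Put
\begin{equation}
\xi(x)=\bigl[c+(1-c)u\eu^{x}\bigr]^{\beta}\, ,\qquad
\Theta(x)=\frac{\xi(x)+(S-1)\,\xi(-x)}{S}\, . \nonumber
\end{equation}
The function $\xi$ is increasing and log-convex, so $\xi$ and
$\Theta$ are convex. Also $\xi^{\prime}(0)\leq\beta\,\Theta(0)$. By
(\ref{row}), we have
$\tr(\Lambda^{\alpha})\leq\sum_{j}p_{j}\,\xi(x_{j})$.

Suppose first that $L>0$. Lemma \ref{lem2} gives
\begin{equation}
\tr(\Lambda^{\alpha})\leq\Theta(0)
+\int_{0}^{L}\Theta^{\prime}(x)\,Sw(x)\,\xd x
+\frac{11}{4\eu}\,\xi^{\prime}(0)\, . \label{thet}
\end{equation}
We split $Sw=\min\{Sw,1\}+(Sw-1)_{+}$. The first summand is
non-increasing with values in $[0,1]$, so it is an average of
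indicators of intervals starting at $0$. Its contribution to the
integral is thus at most $\max_{[0,L]}\Theta-\Theta(0)$. By
convexity, this maximum is reached at an endpoint.

By (\ref{sub}), the second summand is at most $s$ times the number of
indices with $x_{j}>x$. Since $\Theta^{\prime}\leq\xi^{\prime}/S$,
its contribution is at most
\begin{equation}
\frac{1}{N}\sum_{x_{j}>0}\bigl[\xi(x_{j})-\xi(0)\bigr]
\leq\frac{\xi^{\prime}(0)}{N}\sum_{x_{j}>0}\frac{p_{j}-u}{u}
\leq\frac{\xi^{\prime}(0)}{3}\, . \nonumber
\end{equation}
Here we used that $\xi$ is concave as a function of $u\eu^{x}$. As
$1/3+11/(4\eu)<1.35$, we arrive at
\begin{equation}
\tr(\Lambda^{\alpha})\leq\eu^{1.35\beta}\max\{\Theta(0),\Theta(L)\}\, .
\label{ends}
\end{equation}
If $L\leq0$, then all $x_{j}\leq0$ and simply
$\tr(\Lambda^{\alpha})\leq\Theta(0)$.

It remains to estimate the endpoint values. Because
$c+\eta\geq1/S$, we have
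\begin{equation}
\eu^{-\beta F_{\alpha}}=(c+\eta)(c+\eta)^{\beta}+(1-c-\eta)c^{\beta}
\geq\frac{(c+\eta)^{\beta}+(S-1)c^{\beta}}{S}\geq c^{\beta}\, .
\nonumber
\end{equation}
Further, $u\eu^{L}=1/S$ and $u\eu^{-L}=9c/S$. Therefore
\begin{align}
\Theta(L)&=\frac{(c+\eta)^{\beta}+(S-1)c^{\beta}(1+9\eta)^{\beta}}{S}
\leq10^{\beta}\,\eu^{-\beta F_{\alpha}}\, , \nonumber\\
\Theta(0)&\leq(c+3/N)^{\beta}
\leq4^{\beta}\max\bigl\{\eu^{-\beta F_{\alpha}},N^{-\beta}\bigr\}\, .
\nonumber
\end{align}
Since $1.35+\ln10<3.7$, this proves (\ref{unif}). $\blacksquare$

For $n\leq2d$ one has $c+\eta\geq1/S\geq1/2$, whence
$F_{\alpha}\leq F_{1}\leq\ln S+\frac{1}{2}\ln(1/c)=\ln N$. For
$n\geq d^{3/2}$ one has $F_{\alpha}\leq\ln d\leq\ln N$. In these two
ranges, (\ref{falp}) and (\ref{unif}) determine $E_{\alpha}^{\min}$
within $3.7$ for every ETF. In particular,
$E_{1}^{\min}=(1-1/S)\ln d+O(1)$ for fixed $S\in(1,2]$. In the range
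between them, Section \ref{sec6} gives frames with
$E_{\alpha}^{\min}\leq\ln N$, for which (\ref{unif}) is again sharp
up to the constant. For the Shannon entropy, the constant can be
removed asymptotically.

\begin{prop}\label{pr6}
Consider a sequence of ETFs with $d\to\infty$, $\liminf S>2$ and
$S^{2}/d\to0$. Then
\begin{equation}
E_{1}^{\min}\geq\ln N_{0}-o(1)\, . \label{asym}
\end{equation}
\end{prop}

{\bf Proof.} For each frame take a minimizing pure state. We may
assume that $E_{1}(\bro)\leq\ln N_{0}$. In (\ref{shb}) we have
$\epsilon\to0$, so it suffices to show that $SI\to0$. If
$S\to\infty$, this follows from (\ref{sec}). Passing to subsequences,
we may therefore assume that $S$ is bounded.

Then $u=3/N\to0$ and $L>0$ eventually. Apply Lemma \ref{lem2} to
$\xi(x)=\ln[c+(1-c)u\eu^{x}]$. This function is increasing and
convex, with $\xi^{\prime}\leq1$ and
\begin{equation}
\int_{0}^{L}\bigl[1-\xi^{\prime}(-x)\bigr]\xd x
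\leq\frac{c\,\eu^{L}}{(1-c)u}=\frac{S}{9(1-c)}=O(1)\, . \nonumber
\end{equation}
Using also (\ref{row}) and $w\leq1$, we obtain
\begin{equation}
(S-2)\int_{0}^{L}w(x)\,\xd x\leq E_{1}(\bro)+\ln(c+u)+O(1)
\leq\ln(\epsilon+3)+O(1)\, . \nonumber
\end{equation}
The integral on the left is at least $p_{\max}\ln(p_{\max}/u)$, where
$p_{\max}=\max_{j}p_{j}$. As $u\to0$, it can stay bounded only if
$p_{\max}\to0$. Hence $SI\leq Sp_{\max}\to0$. $\blacksquare$

Purity can also be taken into account for the intermediate orders.

\begin{prop}\label{pr7}
Let $\alpha=1+\beta\in(1,2)$. For every ETF, each unraveling $\clb$
and each state of purity $P$,
\begin{equation}
R_{\alpha}(\clb;\bro)\geq-\frac{1}{\beta}\,\ln\left[(cP)^{\beta}
+\biggl(\frac{3\sqrt{P}}{N}\biggr)^{\!\beta}
+\frac{3}{2S}\,(c+\eta P)^{\beta}\right] . \label{mid}
\end{equation}
\end{prop}

{\bf Proof.} By (\ref{row}), subadditivity of $x\mapsto x^{\beta}$
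and Jensen's inequality, we have
$\tr(\Lambda^{\alpha})\leq(cP)^{\beta}+\sum_{j}p_{j}^{1+\beta}$. The
outcomes with $p_{j}\leq u=3\sqrt{P}/N$ contribute at most
$u^{\beta}$ to the last sum. By H\"{o}lder's inequality, the others
contribute at most $w_{0}^{1-\beta}I^{\beta}$. Now use (\ref{w0}) and
(\ref{sec}). $\blacksquare$

If $S\to\infty$ and $S^{2}/(dP)\to0$ at fixed $\alpha$, each term in
the brackets is $o(J^{\beta})$. The gain of (\ref{mid}) over
(\ref{old2}) then tends to infinity.

\section{Examples}\label{sec6}

Let $q$ be a prime power and $\ell\geq3$. In the group
$\Gamma=\mathbb{F}_{q^{\ell}}^{\times}/\mathbb{F}_{q}^{\times}$, the
classes with zero trace to $\mathbb{F}_{q}$ form the Singer
difference set $D$ \cite{singer}. The characters of $\Gamma$,
restricted to $D$ and normalized, form an ETF in $\mathbb{C}^{D}$
\cite{xia}. Its parameters are
\begin{equation}
d=\frac{q^{\ell-1}-1}{q-1}\, ,\qquad n=qd+1\, ,\qquad
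S=q+\frac{1}{d}\, ,\qquad c=\frac{q^{\ell-2}}{d^{2}}\, ,\qquad
N_{0}=q^{\ell/2}+1\, . \nonumber
\end{equation}
Take a divisor $k<\ell$ of $\ell$ and the subgroup
$\Gamma_{k}=\mathbb{F}_{q^{k}}^{\times}/\mathbb{F}_{q}^{\times}$. The
kernel of the trace from $\mathbb{F}_{q^{\ell}}$ to
$\mathbb{F}_{q^{k}}$ is an $\mathbb{F}_{q^{k}}$-space with
$q^{\ell-k}$ elements. By transitivity of the trace, it provides
$m=(q^{\ell-k}-1)/(q^{k}-1)$ cosets of $\Gamma_{k}$ inside $D$. Let
$\bro_{k}$ be the uniform mixture of their normalized indicator
vectors, so that $P=1/m$.

The overlap of such a vector with a character vanishes unless the
character is trivial on $\Gamma_{k}$, and the non-zero overlaps have
equal moduli. The distribution $p_{j}$ is therefore uniform on
$(q^{\ell}-1)/(q^{k}-1)$ outcomes, and
\begin{equation}
H_{1}(\cla;\bro_{k})-\ln\frac{N_{0}}{\sqrt{P}}
=\ln\frac{q^{\ell/2}-1}{\sqrt{(q^{k}-1)(q^{\ell-k}-1)}}
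\leq-\ln\bigl(1-q^{-k}\bigr)\, . \label{gap}
\end{equation}
Here $\epsilon\leq2q^{2+k-\ell}$ and
$c+\eta P\leq q^{2-\ell}+q^{-1}$. For $k\geq3$ and $q\to\infty$, both
(\ref{gap}) and the correction in (\ref{shb}) tend to zero. So the
bound (\ref{shb}) is asymptotically attained, including its
dependence on purity.

For $\ell=2k$, the state $\bro_{k}$ is pure and produces exactly
$N_{0}$ outcomes, so that (\ref{sha}) is an equality. These outcomes
label a regular simplex in the Naimark complement of the frame, as
was found in \cite{fickus}. In effect, $N_{0}$ is the Donoho--Elad
spark bound \cite{donoho} for that complement. We conclude that
$E_{\alpha}^{\min}\leq\ln N_{0}\leq\ln N$ for all $\alpha$. In view
of Proposition \ref{pr6}, for $q\geq3$, even $\ell\geq6$ and
$d\to\infty$ we have
\begin{equation}
E_{\alpha}^{\min}=\ln\bigl(q^{\ell/2}+1\bigr)-o(1)
\qquad(0<\alpha\leq1)\, . \label{sing}
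\end{equation}
At fixed $q$, this is $\frac{1}{2}\ln d+O(1)$, while (\ref{old2})
tends to $2\ln q$. For instance, $q=3$ and $\ell=10$ give $d=9841$
and $N_{0}=244$. The state-independent form of (\ref{old2}) is then
about $2.20$, whereas (\ref{shb}) and the state $\bro_{5}$ give
$4.70<E_{1}^{\min}<5.50$.

The same frames show that (\ref{exact}) cannot be extended to any
order below $2$. For $\ell=2k$, the non-zero block of
$\Lambda(\bro_{k})$ has size $N_{0}$, diagonal entries $1/N_{0}$, and
off-diagonal entries of modulus $s/N_{0}$. Its rows sum to
$(\gx\mm)_{ii}=S/N_{0}$. Since $S=1+(N_{0}-1)s$, all off-diagonal
entries equal $s/N_{0}$. The non-zero eigenvalues are thus $S/N_{0}$
and $(1-s)/N_{0}$, the latter of multiplicity $N_{0}-1$.

Take $\ell=4$, so that $d=q^{2}+q+1$. These eigenvalues become
$\eta=(q+1)/d$ and $1/d$. For fixed $\alpha\in(0,2)$ and
$q\to\infty$,
\begin{align}
(c+\eta)^{\alpha}+(d-1)c^{\alpha}-\tr\bigl(\Lambda(\bro_{2})^{\alpha}\bigr)
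&=(c+\eta)^{\alpha}-\eta^{\alpha}
+d^{-\alpha}\bigl[(q^{2}+q)(q^{2}/d)^{\alpha}-q^{2}\bigr]\nonumber\\
&=(1-\alpha)\,q^{1-2\alpha}+O(q^{-1-\alpha})+O(q^{-2\alpha})\, .
\nonumber
\end{align}
For $\alpha\neq1$ the first term dominates, and its sign means that
$E_{\alpha}(\bro_{2})<F_{\alpha}$. For $\alpha=1$, the same spectra
give
\begin{equation}
F_{1}-E_{1}(\bro_{2})=\frac{q^{2}}{d}\ln\frac{d}{q^{2}}+O(c\ln q)
=q^{-1}+O(q^{-2}\ln q)\, , \nonumber
\end{equation}
which is positive for large $q$.

Finally, consider the qubit SIC-POVM examined in \cite{rast23}. Here
$c=\eta=1/3$, and (\ref{lstar}) reads
\begin{equation}
\lambda_{*}=\frac{1}{3}\left(1+\sqrt{\frac{3P-1}{2}}\,\right) .
\nonumber
\end{equation}
Each qubit state has the spectrum $(a,b)$, and the four projectors
span all operators. So the equality argument of Proposition \ref{pr2}
applies, and $\|\Lambda(\bro)\|_{\infty}=\lambda_{*}$ for every
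state. For pure states, the earlier estimate $0.729$ is replaced with
the exact value $2/3$.

\section{Conclusions}\label{sec7}

We have examined how small the entropy of an unraveling can be for
the channel assigned to an ETF. For orders $\alpha\geq2$, the optimal
state-independent relation is given by the frame vectors, and the
optimal min-entropy relation was found at each purity. Below the
order $2$, states with few outcomes come into play. Here the new
relations improve the second-moment ones by an amount that grows
without bound, and Singer frames show their sharpness. The channel is
entanglement breaking, so its minimal output entropies of orders
$\alpha\geq1$ are additive \cite{shor,king}. For these orders, the
state-independent bounds thus hold per copy for unravelings of tensor
powers of $\Psi$, even with entangled inputs.

Some questions remain open. We have not shown that $\bro_{P}$ is
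optimal at fixed purity for $2<\alpha<\infty$, and the constant in
(\ref{unif}) was not optimized. For $\alpha<2$, the earlier bound
(\ref{old2}) can still be the larger one in small dimensions, at low
purity, or for $n\gtrsim d^{3/2}$. In such cases the maximum of the
bounds should be used.

\appendix

\section{An inequality with two moments}\label{appa}

Extremal statements of the following type are well known
\cite{harr,berry}. We prove the version needed above.

\begin{lem}\label{lem1}
Let $a\geq b\geq0$, and let non-negative numbers $x_{1},\ldots,x_{d}$
satisfy $\sum_{k}x_{k}=a+(d-1)b$ and
$\sum_{k}x_{k}^{2}\leq a^{2}+(d-1)b^{2}$. Then $x_{k}\leq a$ for all
$k$. If $h\in C^{2}[0,a]$ has a non-negative and non-decreasing
second derivative, then
\begin{equation}
\sum\nolimits_{k}h(x_{k})\leq h(a)+(d-1)h(b)\, . \label{mom}
\end{equation}
\end{lem}

{\bf Proof.} The assumptions give $\sum_{k}(x_{k}-b)=a-b$ and
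$\sum_{k}(x_{k}-b)^{2}\leq(a-b)^{2}$, whence $x_{k}\leq a$. By
Taylor's formula,
\begin{equation}
h(x)=h(b)+h^{\prime}(b)(x-b)+\kappa(x)(x-b)^{2}\, ,\qquad
\kappa(x)=\int_{0}^{1}(1-t)\,h^{\prime\prime}\bigl(b+t(x-b)\bigr)\,\xd t\, .
\nonumber
\end{equation}
As $0\leq\kappa(x_{k})\leq\kappa(a)$, the sum in (\ref{mom}) is at
most $d\,h(b)+h^{\prime}(b)(a-b)+\kappa(a)(a-b)^{2}$. This equals
$h(a)+(d-1)h(b)$. $\blacksquare$

\section{A balance between large and small probabilities}\label{appb}

For a pure state $|\psi\rangle$, put $u=3/N$, $L=-\ln(Su)$ and
$x_{j}=\ln(p_{j}/u)\leq L$, with $x_{j}=-\infty$ if $p_{j}=0$. Let
$w(x)$ be the total probability of the outcomes with $x_{j}>x$. Then
$w(0)=w_{0}$ obeys (\ref{w0}). The lemma below expresses that weight
far above the level $u$ forces $S-1$ times as much weight equally far
below it, up to a bounded total error.

\begin{lem}\label{lem2}
Let $L>0$, and let $\xi$ be a smooth increasing convex function on
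$\mathbb{R}$. Then
\begin{equation}
\sum\nolimits_{j}p_{j}\,\xi(x_{j})\leq\xi(0)+\int_{0}^{L}
\bigl[\xi^{\prime}(x)-(S-1)\,\xi^{\prime}(-x)\bigr]w(x)\,\xd x
+\frac{11}{4\eu}\,\xi^{\prime}(0)\, . \label{bal}
\end{equation}
\end{lem}

{\bf Proof.} The column $\vf=\wm|\psi\rangle$ satisfies
$|f_{j}|^{2}=p_{j}$ and $\km\vf=(S-1)\vf$. For $x>0$, write
$\vf=\vf_{A}+\vf_{B}+\vf_{C}$, where the three parts are supported on
\begin{equation}
A=\{j:x_{j}>x\}\, ,\qquad B=\{j:-x<x_{j}\leq x\}\, ,\qquad
C=\{j:x_{j}\leq-x\}\, . \nonumber
\end{equation}
Their Euclidean norms obey $\|\vf_{A}\|^{2}=w(x)$ and
$\|\vf_{C}\|^{2}=1-w(-x)$. From (\ref{kk}) and the eigenvalue
equation,
\begin{equation}
\|\km\vf_{A}\|^{2}=(S-2)\,\vf_{A}^{\dagger}\km\vf_{A}+(S-1)w(x)\, ,\qquad
\vf_{A}^{\dagger}\km\vf_{C}=(S-1)w(x)
-\vf_{A}^{\dagger}\km\vf_{A}-\vf_{A}^{\dagger}\km\vf_{B}\, . \nonumber
\end{equation}
Expanding $\|\km\vf_{A}-\vf_{C}\|^{2}\geq0$, we get
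\begin{equation}
(S-1)w(x)-\bigl[1-w(-x)\bigr]
\leq S\,\vf_{A}^{\dagger}\km\vf_{A}
+2\,\mathrm{Re}\,\vf_{A}^{\dagger}\km\vf_{B}\leq\delta(x)\, ,
\label{pair}
\end{equation}
where
\begin{equation}
\delta(x)=sS\sum_{i,j\in A}\sqrt{p_{i}p_{j}}
+2s\sum_{i\in A,\;j\in B}\sqrt{p_{i}p_{j}}\, . \nonumber
\end{equation}

Let us integrate $\delta$ over $x>0$. A pair $(i,j)$ enters the first
sum only if $x_{i},x_{j}>0$, and then on an interval of length
$\min\{x_{i},x_{j}\}\leq(x_{i}+x_{j})/2$. It enters the second sum
only if $x_{i}>0$ and $-x_{j}<x<x_{i}$, that is, on a set of length
at most $(x_{i}+x_{j})_{+}$. Due to $\ln t\leq t/\eu$, we have
\begin{equation}
\sqrt{p_{i}p_{j}}\;\frac{x_{i}+x_{j}}{2}
=\sqrt{p_{i}p_{j}}\,\ln\frac{\sqrt{p_{i}p_{j}}}{u}
\leq\frac{p_{i}p_{j}}{\eu u}\, . \nonumber
\end{equation}
With $s/u=S/3$ and (\ref{w0}), this gives
\begin{equation}
\int_{0}^{\infty}\delta(x)\,\xd x
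\leq\frac{s}{\eu u}\bigl(Sw_{0}^{2}+4w_{0}\bigr)
\leq\frac{1}{3\eu}\left(\frac{9}{4}+6\right)=\frac{11}{4\eu}\, .
\label{derr}
\end{equation}

Writing $\xi(x_{j})-\xi(0)$ as an integral of $\xi^{\prime}$, we
obtain
\begin{equation}
\sum\nolimits_{j}p_{j}\,\xi(x_{j})=\xi(0)
+\int_{0}^{L}\xi^{\prime}(x)\,w(x)\,\xd x
-\int_{0}^{\infty}\xi^{\prime}(-x)\bigl[1-w(-x)\bigr]\xd x\, .
\nonumber
\end{equation}
Restricting the last integral to $[0,L]$ can only increase the
right-hand side. We then substitute (\ref{pair}) and use
$0\leq\xi^{\prime}(-x)\leq\xi^{\prime}(0)$ together with
(\ref{derr}). This proves (\ref{bal}). $\blacksquare$

\end{document}
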